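\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\numberwithin{equation}{section}
\title[A short proof of Gersten injectivity]{A short proof of Gersten injectivity\\ with invertible finite coefficients}
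\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Feld recently proved that the $K$-theory of a noetherian regular local ring, with coefficients in $\Z/N$ for an invertible integer $N$, injects into that of its fraction field. We give a short proof of this theorem in the same generality. A class in the kernel is shown to vanish near the generic point of the closed fibre of a suitable regular projective scheme, and is then killed by an ordinary proper pushforward. Motivic cohomology is needed only for fields.
\end{abstract}
\maketitle

\section{Introduction}

The coniveau filtration attaches to a noetherian regular local ring $R$, whose fraction field we call $F$, the complexes
\[
0\longrightarrow K_n(R)\longrightarrow K_n(F)\longrightarrow
\bigoplus_{\operatorname{ht}\mathfrak p=1}K_{n-1}(\kappa(\mathfrak p))\longrightarrow\cdots .
\]
Gersten's conjecture is the assertion that they are exact \cite[\S7]{Qui73}. This note concerns the first map.

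\head{Finite coefficients.}
Write $K_n(Y;\Z/N)=\pi_n(K(Y)/N)$, where $K(Y)/N$ is the cofiber of multiplication by $N$ on the $K$-theory spectrum of $Y$. In mixed characteristic the choice of coefficients matters. The first map can have a kernel when $N$ is the residue characteristic \cite{Fel26a}, and an integral counterexample has been announced \cite{OAI26}.

\subsection*{Main result}

\begin{theorem}[{Feld \cite[Theorem~1.1]{Fel26c}}]\label{thm:main}
Suppose that an integer $N\geq2$ is a unit in a noetherian regular local ring $R$, and put $F=\Frac R$. Then
\[
K_n(R;\Z/N)\longrightarrow K_n(F;\Z/N)
\]
is injective for all $n\in\Z$.
\end{theorem}

Our purpose is to give a simpler proof. It uses no statement from \cite{Fel26c}.

\subsection*{Relation with earlier results}

\head{Algebraic $K$-theory.}
The equicharacteristic case goes back to Quillen \cite{Qui73} and Panin \cite{Pan03}. Rings essentially smooth over a discrete valuation ring were treated by Gillet \cite{Gil86} and Gillet--Levine \cite{GL87}; for henselian rings see \cite{Fel26b}. The hard case is that of a ramified ring which is not henselian, and there \cite{Fel26c} is the only earlier proof known to us.

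The following ideas are taken from that paper: truncating \'etale $K$-theory in degree $2n$, recording generic vanishing on a finite group, compactifying a space of torsors under that group, and concluding with a transfer of degree prime to $N$. We also rely, as it does, on the norm-residue theorem, Gabber's rigidity and alteration theorems, and Popescu's approximation theorem. The simplifications are listed under the four steps below.

\head{\'Etale cohomology.}
Hoobler \cite{Hoo06} used rigidity to pass from smooth to singular rings, as we do in Proposition~\ref{prop:detect}. He also compared Galois and \'etale cohomology for semilocal rings over a field. In mixed characteristic, the effacement statement that we need (Proposition~\ref{prop:efface}) is deduced in \cite[\S5]{Fel26c} from generation by unit symbols. Our proof deforms a finite flat cover instead.

\head{Moving lemmas.}
The operation of blowing up and cutting in Section~\ref{sec:moving} is that of \cite[\S7]{Fel26c}. It is carried out for local complete intersections in \cite[Lemma~2.1]{Tur26}, where it is traced to Panin--Pimenov \cite{PP16}, and in \cite[Theorem~3.1]{CD26}. We need only a weak form, which we prove in full.

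\subsection*{Strategy of the proof}

Let $N$ be a power of a prime $\ell$, and let $x\in K_n(R;\Z/N)$ vanish over $F$.

\head{1. Detection.}
On a local ring, $K_n(-;\Z/N)$ injects into $\pi_n$ of a truncated \'etale sheaf of spectra $\cK$. Rigidity and the classical smooth case reduce this to fields. Injectivity is all we need, so the motivic filtrations and cycle complexes over Dedekind rings of \cite[\S\S3--4]{Fel26c} do not appear.

\head{2. Descent to a finite group.}
The image of $x$ vanishes in the homotopy fixed points $\cK(P)^{hG}$, where $G$ is a finite Galois group over $F$ and $P$ is a finite \'etale $R$-algebra on which $G$ acts. This follows from effacement and one spectral sequence. It replaces the moduli of $\pi$-finite spaces and the two Sylow reductions of \cite[\S\S5--6]{Fel26c}.

\head{3. A splitting scheme.}
The quotient of $\Spec P\times(\bP^1)^G$ by $G$ has a regular projective model $X$ with an $F$-point and an irreducible closed fibre. We obtain it from Gabber's modification theorem, already an ingredient of the alteration theorem, and avoid stacks. The main change of viewpoint comes here: we apply step~1 not to $R$ but to the local ring of $X$ at the generic point of its closed fibre. Thus $x$ itself, as a class in $K$-theory, vanishes on a neighbourhood of that point.

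\head{4. Moving and pushforward.}
We map into this neighbourhood a projective $R$-scheme $C$ of generic degree prime to $\ell$, and push forward. Since $R$ is regular, the pushforward exists for any such $C$. We therefore need neither make $C$ finite, flat and regular, as in \cite[\S7]{Fel26c}, nor construct transfers on Postnikov truncations, as in \cite[\S8]{Fel26c}.

\subsection*{Organization}

Section~\ref{sec:conventions} fixes notation. Steps 1--3 occupy Sections~\ref{sec:detection}--\ref{sec:splitting}. Section~\ref{sec:moving} constructs $C$, and Section~\ref{sec:end} proves Theorem~\ref{thm:main}.

\section{Conventions and standard inputs}\label{sec:conventions}

From now on $K(Y)$ is the connective $K$-theory of perfect complexes. Regular noetherian rings have no negative $K$-groups \cite[Proposition~6.8]{TT90}. Hence Theorem~\ref{thm:main} is the same statement for connective and nonconnective $K$-theory, and is trivial for $n<0$. A Moore spectrum is the sum of its primary parts, so we may fix
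\[
n\geq0,\qquad N=\ell^\nu\quad(\ell\text{ prime}).
\]
The groups $K_n(-;\Z/N)$ are killed by $N^2$. We work with commutative $\Z[1/\ell]$-algebras, and cohomology with finite coefficients is \'etale. Both $K$-theory and this cohomology commute with filtered colimits of rings; we call this \emph{continuity}. The letter $R$ always denotes a noetherian regular local ring, $F$ its fraction field, and $k$ its residue field. The empty scheme has dimension $-1$.

We use the following standard theorems.
\begin{enumerate}
\item[(A)] \emph{Rigidity.} For a henselian pair $(A,I)$, the map $K(A)/N\to K(A/I)/N$ is an equivalence \cite{Gab92}, and $H^*(A,M)\to H^*(A/I,M)$ is bijective for every torsion sheaf $M$ \cite{Gab94}.
\item[(B)] \emph{Homotopy sheaves.} The \'etale sheaf associated with $\pi_i(K/N)$ is $\mu_N^{\otimes j}$ if $i=2j\geq0$, and is zero otherwise \cite{Gab92,Sus83,Sus84}.
\item[(C)] \emph{The norm-residue theorem.} For a field $L$, one has $K^M_j(L)/N\simeq H^j(L,\mu_N^{\otimes j})$. The \'etale sheafification of the motivic complex $\Z/N(j)$ is $\mu_N^{\otimes j}$, and the sheafification map identifies $\Z/N(j)(L)$ with $\tau^{\leq j}R\Gamma(L,\mu_N^{\otimes j})$ \cite{Voe11,HW19}.
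\end{enumerate}
The remaining inputs are stated where they are used.

\section{Detection in truncated \'etale $K$-theory}\label{sec:detection}

This section introduces the sheaf $\cK$ and shows that it detects $K_n(-;\Z/N)$ on local rings.

\begin{construction}[The truncated sheaf]
Let $\cK$ be the \'etale sheafification of the presheaf of spectra $\tau_{\leq2n}(K/N)$, and let
\[
c_A:K_n(A;\Z/N)\longrightarrow\pi_n\cK(A)
\]
be the natural map. By (B), the spectrum $\cK(A)$ has a natural finite filtration with layers
\begin{equation}\label{eq:layers}
R\Gamma(A,\mu_N^{\otimes j})[2j],\qquad0\leq j\leq n.
\end{equation}
Consequently $\pi_t\cK(A)=0$ for $t>2n$, the functor $\cK$ is continuous, and $\cK(A)\simeq\cK(A/I)$ for a henselian pair $(A,I)$. If $\Spec A'\to\Spec A$ is a torsor under a finite group $G$, the sheaf property gives
\begin{equation}\label{eq:descent}
\cK(A)\simeq\cK(A')^{hG}.
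\end{equation}
\end{construction}

\begin{lemma}[Detection on fields]\label{lem:field}
The map $c_L$ is injective for every field $L$ of characteristic zero.
\end{lemma}

\begin{proof}
The homotopy coniveau tower $\cdots\to K^{(1)}\to K^{(0)}=K$ is a tower of presheaves of spectra on smooth $L$-schemes whose $j$-th layer is $\Z(j)[2j]$; see \cite[\S6.4]{Lev08} and \cite{FS02}. The spectrum $K^{(j)}(L)$ is $j$-connective. Indeed, it is the realization of a simplicial connective spectrum whose $m$-th term is defined by supports of codimension at least $j$ in $\Delta^m_L$, and so vanishes for $m<j$.

On the small \'etale site of $L$, put $\mathcal Q=(K/K^{(n+1)})/N$, and let $\mathcal Q^{\et}$ be its sheafification. Consider the maps
\[
K_n(L;\Z/N)\longrightarrow\pi_n\mathcal Q(L)\longrightarrow\pi_n\mathcal Q^{\et}(L).
\]
The first is injective because $K^{(n+1)}(L)/N$ is $(n+1)$-connective. By (C), the cofiber of $\mathcal Q(L)\to\mathcal Q^{\et}(L)$ has layers $(\tau^{>j}R\Gamma(L,\mu_N^{\otimes j}))[2j]$ for $0\leq j\leq n$. The $j$-th layer has homotopy only in degrees less than $j$, so the second map is injective too.

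The layers of $\mathcal Q^{\et}$ are those of \eqref{eq:layers}, so this sheaf has $2n$-truncated values. Therefore $K/N\to\mathcal Q^{\et}$ factors through $\cK$, and the injective composite above factors through $c_L$.
\end{proof}

\begin{proposition}[Detection on local rings]\label{prop:detect}
The map $c_A$ is injective for every local ring $A$.
\end{proposition}

\begin{proof}
Choose a prime $p\neq\ell$ such that $A$ is a $\Z_{(p)}$-algebra: the residue characteristic if it is positive, and any prime other than $\ell$ otherwise.

\step{The smooth case.}
Let $S$ be a local ring of a smooth $\Z_{(p)}$-scheme. The map $K_n(S;\Z/N)\to K_n(\Frac S;\Z/N)$ is injective by \cite{Gil86} and \cite[Corollary~6 and the remarks following it]{GL87}; if $S$ contains $\mathbf Q$, this is Quillen's argument \cite[\S7, Theorem~5.11]{Qui73}. By Lemma~\ref{lem:field} and naturality, $c_S$ is injective.

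\step{The general case.}
Write $A=A_0/I$, where $A_0$ is the localization at a prime ideal of a polynomial ring over $\Z_{(p)}$, possibly in infinitely many variables. The henselization $A_0^h$ of $A_0$ along $I$ is local, and is a filtered colimit of smooth $\Z_{(p)}$-algebras. Localizing these at the inverse images of the maximal ideal, we write $A_0^h$ as a filtered colimit of rings $S$ as above. By continuity $c_{A_0^h}$ is injective, and rigidity identifies it with $c_A$.
\end{proof}

\section{Effacement and descent to a finite group}\label{sec:group}

We first show that finite \'etale covers kill the higher cohomology of a semilocal ring. We then use this to record the generic vanishing of a class on a finite group.

\subsection{Effacement by deformation}
In this subsection $A$ is a noetherian semilocal ring.

\begin{sublemma}[Separable polynomials]\label{sub:poly}
Let $\Sigma\subseteq\bA^1_A$ be a closed subset whose closed fibres are finite. For every large $d$, and for every $d\geq1$ if $\Sigma$ is empty, there is a monic $h\in A[t]$ of degree $d$ whose zero scheme is \'etale over $A$ and disjoint from $\Sigma$.
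\end{sublemma}

\begin{proof}
Over an infinite field, take a product of suitable distinct linear factors. Over a finite field, take an irreducible polynomial whose degree exceeds those of the points of $\Sigma$. In general, make such a choice modulo each maximal ideal and lift by the Chinese remainder theorem. Both properties can be checked at the closed points of the zero scheme.
\end{proof}

\begin{lemma}[Finite \'etale points on a pointed curve]\label{lem:curve}
Let $V\to\bA^1_A$ be an affine \'etale morphism such that $V\to\Spec A$ has a section $e$. Let $\Omega\subseteq\bA^1_A$ be an open subscheme that is dense in every fibre. Then there are a finite \'etale surjection $T\to\Spec A$ and an $A$-morphism $T\to V\times_{\bA^1_A}\Omega$.
\end{lemma}

\begin{proof}
\emph{A function with poles only along $e$.}
We use a classical argument of Zariski; compare \cite[\S6.7]{BLR90}. By Zariski's main theorem, $V$ is open in a finite $\bP^1_A$-scheme $\overline V$, on which $e$ is an effective Cartier divisor. Since $e$ is affine, we have exact sequences
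\[
H^0(\overline V,\cO(me))\to H^0(e,\cO(me)|_e)\to H^1(\overline V,\cO((m-1)e))\to H^1(\overline V,\cO(me))\to0 .
\]
The modules $H^1(\overline V,\cO(me))$ are successive quotients of a noetherian module. Thus, for large $m$, the third arrow is bijective and the first is surjective. Take such an $m$ that is a power of $\ell$. The line bundle $\cO(me)|_e$ is trivial because $A$ is semilocal, so some section of $\cO(me)$ vanishes nowhere on $e$. Together with the canonical section, it defines a proper morphism
\[
\varphi:\overline V\longrightarrow\bP^1_A,\qquad\varphi^{-1}(\infty)=me.
\]

\step{Its general fibre.}
Let $V'\subseteq V$ be the open set of points that lie over $\Omega$ and at which $\varphi$ is \'etale. Put $\Sigma=\varphi(\overline V\setminus V')$, a closed subset of $\bP^1_A$. Let $\kappa$ be the residue field of a maximal ideal of $A$, and let $\Gamma$ be the unique irreducible component of $\overline V_\kappa$ through the smooth point $e_\kappa$. At this point $\varphi$ has a pole of order $m$, and $m$ is invertible in $\kappa$. Hence $\Gamma\to\bP^1_\kappa$ is surjective and generically \'etale. As $V$ is flat over $A$, the fibrewise criterion shows that $V'$ contains all but finitely many points of $\Gamma$. Every other component of $\overline V_\kappa$ is proper and misses $\varphi^{-1}(\infty)$, so it maps to a closed point. Therefore $\Sigma_\kappa$ is finite.

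By Sublemma~\ref{sub:poly}, there is a closed subscheme $T_0\subseteq\bA^1_A$, disjoint from $\Sigma$, which is finite, \'etale and surjective over $A$. Its inverse image $T=\varphi^{-1}(T_0)$ lies in $V'$. It is proper and \'etale over $T_0$, hence finite \'etale over $A$. Its image in $\Spec A$ is open, and contains every closed point because $\varphi(\Gamma)=\bP^1_\kappa$. So $T\to\Spec A$ is surjective.
\end{proof}

\begin{proposition}[Effacement]\label{prop:efface}
For $q>0$, every $\alpha\in H^q(A,\Z/N)$ vanishes on some finite \'etale cover of $\Spec A$.
\end{proposition}

\begin{proof}
\emph{A finite flat cover.}
A ring over which every nonconstant monic polynomial has a root has no higher cohomology with finite constant coefficients \cite[Tag~0GY6, \emph{Absolutely integrally closed vanishing}]{Sta}. We obtain such a ring from $A$ by freely adjoining a root of each nonconstant monic polynomial and repeating countably many times. By continuity, $\alpha$ vanishes on an algebra
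\[
B_0=A[t_1,\ldots,t_s]/(g_1,\ldots,g_s),
\]
where $g_i\in A[t_1,\ldots,t_i]$ is monic in $t_i$, of degree $d_i\geq1$.

\step{Deformation.}
By Sublemma~\ref{sub:poly}, choose monic $h_i\in A[t_i]$ of degree $d_i$ with \'etale zero scheme. Put
\[
B=A[u,t_1,\ldots,t_s]\big/\bigl((1-u)g_i+uh_i:1\leq i\leq s\bigr).
\]
This algebra is finite free of positive rank over $A[u]$, and $B/uB=B_0$. It is \'etale over an open subscheme $\Omega\subseteq\Spec A[u]$ that contains the section $u=1$, and $\Omega$ is therefore dense in every fibre.

Let $A[u]^h$ be the henselization of $A[u]$ along $(u)$. The finite algebra $B\otimes_{A[u]}A[u]^h$ is henselian along $(u)$, so $\alpha$ vanishes on it by rigidity. By continuity, $\alpha$ vanishes on $V\times_{\bA^1_A}\Spec B$ for some affine \'etale $V\to\bA^1_A$ that is an isomorphism over $u=0$. Take $T$ as in Lemma~\ref{lem:curve}. Then $T\times_{\bA^1_A}\Spec B$ is a finite \'etale cover of $\Spec A$ on which $\alpha$ vanishes.
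\end{proof}

\subsection{Homotopy fixed points}

\begin{proposition}[Descent to a finite group]\label{prop:group}
Let $\xi\in\pi_n\cK(R)$ have zero image in $\pi_n\cK(F)$. There are a finite Galois extension $E/F$, with group $G$, and a $G$-stable finite \'etale $R$-subalgebra $P\subseteq E$ such that:
\begin{enumerate}
\item[(i)] the kernel $\Gal(E/\Frac P)$ of the action of $G$ on $P$ is an $\ell$-group;
\item[(ii)] the map $\cK(R)\to\cK(P)^{hG}$ sends $\xi$ to zero.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Two acyclic rings.}
In a separable closure of $F$, let $\widetilde R$ be the union of all finite \'etale $R$-subalgebras. Since $R$ is normal, $\Spec\widetilde R$ is its universal cover, and $\widetilde R$ is the integral closure of $R$ in a Galois extension $\widetilde F$ of $F$. It contains the $N$-th roots of unity. By Proposition~\ref{prop:efface} and continuity, $H^q(\widetilde R,\Z/N)=0$ for $q>0$.

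Let $L$ be the maximal pro-$\ell$ extension of $\widetilde F$; it is Galois over $F$. Every element of $L$ is an $\ell$-th power, so (C) gives $H^q(L,\Z/N)=0$ for $q>0$. Comparing the layers \eqref{eq:layers}, we obtain
\begin{equation}\label{eq:acyclic}
\cK(\widetilde R)\xrightarrow{\ \sim\ }\cK(L).
\end{equation}

\step{Finite levels.}
Let $E$ run through the finite Galois extensions of $F$ in $L$, and put $G_E=\Gal(E/F)$ and $P_E=E\cap\widetilde R$. The ring $P_E$ is finite \'etale over $R$, with fraction field $E\cap\widetilde F$. The group $\Gal(E/E\cap\widetilde F)$ is a quotient of $\Gal(L/\widetilde F)$, so (i) holds for every $E$.

Let $\Phi_E$ be the fibre of $\cK(P_E)\to\cK(E)$. By \eqref{eq:descent}, there are fibre sequences
\[
\Phi_E^{hG_E}\longrightarrow\cK(P_E)^{hG_E}\longrightarrow\cK(F),
\]
compatible with enlarging $E$. By continuity and \eqref{eq:acyclic}, $\varinjlim_E\pi_t\Phi_E=0$ for all $t$. A cochain on a finite group takes finitely many values, so also
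\[
\varinjlim_EH^s(G_E,\pi_t\Phi_E)=0\qquad\text{for all }s,t.
\]
Since $\pi_t\Phi_E=0$ for $t>2n$, the homotopy fixed point spectral sequence gives a natural finite filtration of $\pi_n(\Phi_E^{hG_E})$ whose graded pieces are subquotients of $H^s(G_E,\pi_{n+s}\Phi_E)$, $0\leq s\leq n$. Hence $\varinjlim_E\pi_n(\Phi_E^{hG_E})=0$, and
\[
\varinjlim_E\pi_n\bigl(\cK(P_E)^{hG_E}\bigr)\longrightarrow\pi_n\cK(F)
\]
is injective. The image of $\xi$ in the colimit is thus zero, and (ii) holds for large $E$.
\end{proof}

\section{A regular projective splitting scheme}\label{sec:splitting}

In this section $R$ is excellent, and $\Spec R$ carries the trivial log structure. We turn the data of Proposition~\ref{prop:group} into a scheme on which a given class of $K$-theory vanishes. We quote two results.
\begin{enumerate}
\item[(D)] \emph{Gabber's modification theorem} \cite[Theorem~1.1]{IT14}, in the case of empty boundaries. Let a finite group $G$ act generically freely over $R$ on a smooth projective $R$-scheme $Y$, with inertia groups of order invertible in $R$. Let $Y^\circ$ be the free locus. There is an equivariant projective modification $h:Y'\to Y$ such that $Y'/G$, with the complement of $h^{-1}(Y^\circ)/G$ as boundary, is log regular and log smooth over $R$.
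\item[(E)] \emph{Toric resolution} \cite[Theorem~5.10]{Niz06}. A noetherian log regular scheme can be made regular by log blow-ups. These are projective and log \'etale, and are isomorphisms outside the boundary.
\end{enumerate}

\begin{proposition}[A projective model]\label{prop:model}
Let $E$, $G$ and $P$ be as in Proposition~\ref{prop:group}. There is a regular, integral, flat and projective $R$-scheme $X$ such that:
\begin{enumerate}
\item[(i)] $X(F)$ is nonempty and $X_k$ is irreducible;
\item[(ii)] over some open subscheme $U\subseteq X$ meeting $X_k$, there is a $G$-torsor $Q\to U$ with a $G$-equivariant $R$-morphism $Q\to\Spec P$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The model.}
Put $Y=\Spec P\times_R(\bP^1_R)^G$, with affine coordinates $t_g$ for $g\in G$. Let $G$ act through its action on $P$ and by $g(t_{g'})=t_{gg'}$. The scheme $Y$ is integral, and smooth and projective over $R$. The action is faithful, hence generically free. An element of an inertia group fixes a geometric point of the connected finite \'etale $R$-scheme $\Spec P$, and so acts trivially on $P$. By Proposition~\ref{prop:group}(i), the inertia groups are $\ell$-groups.

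Apply (D), put $Q=h^{-1}(Y^\circ)$ and $U=Q/G$, and let $X\to Y'/G$ be given by (E). Then $X$ is regular, integral and projective over $R$. It contains $U$, and it is log smooth over $R$ with boundary $X\setminus U$. The action on $Q$ is free, so $Q\to U$ is a $G$-torsor, and $Q\to Y\to\Spec P$ is equivariant.

\step{The rational point.}
Let $\theta$ be a primitive element of $E/F$. The inclusion $P\subseteq E$ and the assignments $t_g\mapsto g(\theta)$ define an equivariant morphism $\Spec E\to Y$. It lands in $Y^\circ$ because the $g(\theta)$ are distinct. Passing to quotients gives an $F$-point of the smooth integral variety $Y^\circ_F/G$, which is birational to the projective variety $X_F$. By the Lang--Nishimura theorem \cite[Theorem~3.6.11]{Poo17}, $X(F)$ is nonempty.

\step{The closed fibre.}
By Kato's criterion \cite[Theorem~3.5]{Kat89}, $X$ is \'etale locally smooth over $\Spec R[M]$, with $U$ the inverse image of $\Spec R[M^{\mathrm{gp}}]$. Here $M$ is a fine saturated monoid, and the torsion of $M^{\mathrm{gp}}$ has order invertible on the chart. Hence $X$ is flat over $R$, the fibre $X_k$ is normal, and $U_k$ is dense in $X_k$.

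The domain $\Gamma(X,\cO_X)$ is a finite extension of $R$ admitting an $R$-homomorphism to $F$. It therefore has fraction field $F$, and equals $R$ by normality. By Zariski's connectedness theorem, $X_k$ is nonempty and connected. Being normal, it is irreducible.
\end{proof}

\begin{theorem}[Splitting a generically trivial class]\label{thm:split}
Let $x\in K_n(R;\Z/N)$ vanish over $F$. There are a regular integral projective $R$-scheme $X$ with $X(F)\neq\varnothing$ and a closed subscheme $D\subseteq X$ with $\dim D_k<\dim X_F$ such that $x$ vanishes in $K_n(X\setminus D;\Z/N)$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:group} to $\xi=c_R(x)$, and then Proposition~\ref{prop:model}. The generic point $\eta$ of $X_k$ lies in $U$. Put $A=\cO_{X,\eta}$ and $\Spec A'=Q\times_U\Spec A$. The equivariant homomorphism $P\to A'$ and \eqref{eq:descent} factor the pullback from $R$ to $A$ as
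\[
\cK(R)\longrightarrow\cK(P)^{hG}\longrightarrow\cK(A')^{hG}\simeq\cK(A).
\]
Hence $c_A(x|_A)=\xi|_A=0$, and $x|_A=0$ by Proposition~\ref{prop:detect}. By continuity, $x$ vanishes on an affine open neighbourhood of $\eta$. Let $D$ be its reduced complement. Then $D_k$ is a proper closed subset of the irreducible scheme $X_k$, and $\dim X_k=\dim X_F$ because $X$ is flat and projective.
\end{proof}

\section{Moving off a closed subscheme}\label{sec:moving}

Throughout this section, $X$ is a regular integral projective $R$-scheme with $X(F)\neq\varnothing$, and $D\subseteq X$ is a closed subscheme with $\dim D_k<r$, where $r=\dim X_F$. We construct a projective $R$-scheme of generic degree prime to $\ell$ that maps to $X\setminus D$. For a projective $X$-scheme $T$, put
\[
\delta(T)=\dim(T\times_XD)_k .
\]

\begin{definition}[Admissible schemes]
A projective $X$-scheme $C$ is \emph{admissible} if $C\to X$ is a local complete intersection morphism of virtual relative dimension $-r$. Every closed $X$-immersion $C\hookrightarrow\bP^a_X$ is then a regular immersion of codimension $a+r$. In particular $C_F$ is finite, and we put $\deg C=\dim_F\Gamma(C_F,\cO)$.
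\end{definition}

\begin{lemma}[One replacement]\label{lem:replace}
If $C$ is admissible and $\delta(C)\geq0$, there is an admissible $C'$ with
\[
\delta(C')<\delta(C),\qquad\deg C'\equiv-\deg C\pmod\ell .
\]
\end{lemma}

\begin{proof}
\emph{Blowing up.}
Embed $C$ in $\bP^a_X$ with $a\geq1$, and put $c=a+r$. Let $W$ be the blow-up of $\bP^a_X$ along $C$, with exceptional divisor $\Theta$. As the centre is regularly immersed, $W\to\bP^a_X$ is a local complete intersection morphism of virtual relative dimension zero, and $\Theta$ is a $\bP^{c-1}$-bundle over $C$ on which $\cO_W(-\Theta)$ restricts to $\cO(1)$ \cite[Expos\'e~VII, \S1]{SGA6}. Considering $W\setminus\Theta$ and $\Theta$ separately, we find
\[
\delta(W)\leq\max\{a+\dim D_k,\ \delta(C)+c-1\}=\delta(C)+c-1 .
\]
Choose an ample line bundle on $W$ of the form $\cL=\mathcal M^{\otimes\ell}(-\Theta)$, by taking for $\mathcal M$ the pullback of a sufficiently ample line bundle on $\bP^a_X$.

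\step{Cutting.}
Put $W_0=W$. For $1\leq i\leq c$, let $W_i\subseteq W_{i-1}$ be the zero scheme of a section of $\cL^{\otimes m_i}|_{W_{i-1}}$, with $m_i\equiv1\pmod\ell$, that vanishes at no associated point of $W_{i-1}$ and at no generic point of $(W_{i-1}\times_XD)_k$. Such a section exists for all large $m_i$: specialize these finitely many points to closed points and apply Serre vanishing.

Each $W_i$ is an effective Cartier divisor on $W_{i-1}$, so $C'=W_c$ is admissible. Moreover $\delta(W_i)\leq\max\{\delta(W_{i-1})-1,-1\}$, whence $\delta(C')\leq\delta(C)-1$.

\step{The degree.}
Intersection numbers on the $c$-dimensional projective $F$-scheme $W_F$ are multilinear. Modulo $\ell$ we therefore have
\begin{align*}
\deg C'=m_1\cdots m_c\,(\cL^c\cdot W_F)&\equiv\bigl(\cO(-\Theta)^c\cdot W_F\bigr)\\
&=-\bigl(\cO(1)^{c-1}\cdot\Theta_F\bigr)=-\deg C.\qedhere
\end{align*}
\end{proof}

To start the induction we use one more theorem.
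\begin{enumerate}
\item[(F)] \emph{Gabber's alteration theorem} \cite[Theorems~2.1 and~2.4]{IT14}. An integral separated scheme of finite type over $\Z[1/\ell]$ receives, from a regular integral scheme, a projective surjective morphism that is generically finite of degree prime to $\ell$.
\end{enumerate}

\begin{proposition}[Moving off $D$]\label{prop:move}
Suppose that $R$ is essentially of finite type over $\Z$. There is an admissible $C$ of degree prime to $\ell$ whose image in $X$ is disjoint from $D$.
\end{proposition}

\begin{proof}
Let $Z\subseteq X$ be the reduced closure of an $F$-point. The ring $R$ is a localization of a finitely generated $\Z[1/\ell]$-subalgebra $R_0$, and $Z$ is the base change of an integral projective $R_0$-scheme. Applying (F) to that scheme and localizing, we obtain a regular integral scheme $C$, projective over $Z$, such that $C_F$ is finite of degree prime to $\ell$. Since $C$ and $X$ are regular, $C\to X$ is a local complete intersection morphism. Its virtual relative dimension is constant, and equals $-r$ on the generic fibre. Thus $C$ is admissible.

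Repeated application of Lemma~\ref{lem:replace} gives an admissible $C$ of degree prime to $\ell$ with $\delta(C)=-1$. Then $C\times_XD$ is proper over the local ring $R$ and has empty closed fibre, so it is empty.
\end{proof}

\section{Pushforward and passage to the limit}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Make the reductions of Section~\ref{sec:conventions}, and let $x\in K_n(R;\Z/N)$ vanish over $F$.

\step{Rings essentially of finite type over $\Z$.}
Such a ring $R$ is excellent. Take $X$ and $D$ from Theorem~\ref{thm:split}, and then $C$ from Proposition~\ref{prop:move}. The projective morphism $f:C\to\Spec R$ factors through $X\setminus D$, so $f^*x=0$.

Over the regular ring $R$, every bounded complex with finitely generated cohomology is perfect. Hence $Rf_*$ preserves perfect complexes and induces a map $f_*:K(C)\to K(R)$. By the projection formula, $f_*f^*$ is induced by tensoring with $Rf_*\cO_C$. As $R$ is local, this object is represented by a bounded complex of finite free modules. Its Euler characteristic, computed over $F$, is $\deg C$. By additivity, $f_*f^*$ is multiplication by $\deg C$ on the spectrum $K(R)$, and so on $K(R)/N$. Thus $x$ is killed by the coprime integers $\deg C$ and $N^2$, and $x=0$.

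\step{Arbitrary regular local rings.}
By Popescu's theorem \cite[Theorems~1.3 and~3.8]{Pop19}, $R$ is a filtered colimit of regular local rings $R_i$ essentially of finite type over $\Z$. By continuity, $x$ vanishes over $R[1/a]$ for some nonzero $a\in R$. For large $i$, the prime $\ell$ is a unit of $R_i$, the elements $a$ and $x$ come from $a_i\in R_i$ and $x_i\in K_n(R_i;\Z/N)$, and $x_i$ vanishes over $R_i[1/a_i]$. Since $a_i\neq0$, the class $x_i$ vanishes over $\Frac R_i$. The first case gives $x_i=0$, and therefore $x=0$.
\end{proof}

\section{AI disclosure}

This note was written by an AI system and has not been refereed.

\end{document}
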